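\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathcal C}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The cost of exact controllability of thin elastic shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The work of Geymonat, Loreti and Valente on spherical shells showed that exact controllability of a shell degenerates as its thickness $h$ tends to zero. We determine the rate of this degeneration for Koiter shells of general shape. We prove that every sufficiently thin smooth shell is exactly controllable from any open region that contains its edge and meets all long geodesics, in a time independent of $h$. For a fixed large time $T$, the logarithm of the control cost is of exact order $1/h$. For analytic shells it is of exact order $1/(hT)$, up to times of order $h^{-1/2}$. Beyond these times the cost depends on the shape: a point of vanishing curvature can keep it above $e^{c/\sqrt h}$ for exponentially long times, while for a spiral shell it becomes bounded.
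\end{abstract}

\section{Introduction}
\label{sec:1}

Consider an elastic shell with a compact mid-surface $S\subset\mathbb R^3$ and thickness of order $h\ll1$. In Koiter's linear model \cite{Ciarlet}, its vibrations under a force $f$ applied on an open set $\omega\subset S$ obey
\begin{equation}
\label{eq:control}
y''+Ay=1_\omega f,
\end{equation}
where $A$ is the sum of the membrane operator and $h^2$ times the bending operator. The shell is exactly controllable in time $T$ if every state of finite energy can be brought to rest at time $T$. The cost $\CC(h,T)$ is the $L^2$ norm of the force needed for the worst initial state of unit size. Two basic questions are which shells are controllable, and how the cost behaves as $h\to0$.

The first question has been studied by the multiplier method \cite{Lions}. Miara and Valente \cite{MV} proved boundary controllability of Koiter shells that are close to a plane; see \cite{MP} for Naghdi's model. Chai and Yao \cite{CY,Yao} assume instead that $S$ carries a suitable escape vector field. Both hypotheses are more restrictive than the condition on geodesics that suffices for waves \cite{BLR} and plates \cite{Lebeau}.

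The second question goes back to Geymonat, Loreti and Valente \cite{GLV}, who treated axially symmetric vibrations of a hemisphere. The membrane operator has essential spectrum, so the limit problem is not exactly controllable \cite{GV1}. Later works recover controllability in the limit on suitable subspaces of data \cite{GV2,AGM}. For a flat plate the normal displacement solves $w''+h^2\Delta^2w=0$, so small thickness amounts to the short control time $hT$. Miller's bounds for hinged plates \cite{Miller} then give a cost exponential in $1/(hT)$. This rescaling is not available for a curved shell, where slow bending waves are coupled to membrane waves of speed of order one. We know of no earlier sharp bounds on the cost for shells of general shape.

In this work we prove that the condition on geodesics suffices for all thin smooth shells, and that
$$
\log\CC(h,T)\sim\frac1h\quad\text{for each fixed }T\ge T_0.
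$$
Here $\sim$ denotes two-sided bounds up to constants, and $\bar\omega\neq S$. For analytic shells we obtain the uniform law
$$
\log\CC(h,T)\sim\frac1{hT}\quad\text{for }T_0\le T\le ch^{-1/2}.
$$
No assumption is made on the sign or the size of the curvature; see Theorems~\ref{th:lower} and~\ref{th:upper}. In Section~\ref{sec:5} we show that no law independent of the shape can hold beyond the time scale $h^{-1/2}$.

\section{Preliminaries}
\label{sec:2}

The surface $S$ is compact, connected, oriented and $C^\infty$, with a smooth and possibly empty boundary. Its unit normal, second fundamental form and Gaussian curvature are $\bm n$, $b$ and $K_G$. A displacement $u=v+w\bm n$, possibly complex valued, is written as $u=(v,w)$. Tangent fields are identified with one-forms. The norms of $H=L^2(S)$, $L^2(\omega)$ and $H^j(S)$ are $\|\cdot\|$, $\|\cdot\|_\omega$ and $\|\cdot\|_j$. The symbol $P_j$ stands for any differential operator of order at most $j$ whose coefficients are smooth and independent of $h$.

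The linearized changes of metric and of curvature are
$$
\gamma(u)=\operatorname{sym}\nabla v-wb,\qquad
\rho(u)=\bm n\cdot\nabla^2u=\nabla^2w+P_1v+P_0w,
$$
where $\nabla^2u$ is the covariant Hessian of the Cartesian components. In suitable units, the Koiter energy of a shell of thickness $\sqrt{12}\,h$ and Poisson ratio $\nu\in(-1,1/2)$ is
$$
q(u)=\int_S Q(\gamma(u))+h^2Q(\rho(u)),\qquad
Q(\gamma)=\nu|\operatorname{tr}\gamma|^2+(1-\nu)|\gamma|^2.
$$
The edge is clamped, so $q$ is defined on $V=\{v\in H^1_0,\ w\in H^2_0\}$. We write $q(\cdot,\cdot)$ for the associated Hermitian form. Constants $c,C>0$ depend only on $S$, $\omega$, $\nu$ and fixed auxiliary functions. By Korn's inequality on $S$, for $h\le1$,
\begin{equation}
\label{eq:norm}
[u]^2:=\|v\|_1^2+h^2\|w\|_2^2+\|w\|^2\ \sim\ q(u)+\|u\|^2 .
\end{equation}
For a fixed smooth real function $\phi$ and $\tau\ge1$, the Leibniz rule gives
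\begin{equation}
\label{eq:conj}
\begin{gathered}
|q(e^{-\tau\phi}u,e^{\tau\phi}u)-q(u)|\le C\big(q(u)^{1/2}\varepsilon_\tau(u)+\varepsilon_\tau(u)^2\big),\\
\varepsilon_\tau(u)=\tau\|v\|+h\tau\|w\|_1+h\tau^2\|w\|.
\end{gathered}
\end{equation}

Let $A\ge0$ be the self-adjoint operator of $q$ in $H$. Put $\Delta=-(dd^*+d^*d)$, $\beta=(1-\nu)/2$ and $L=dd^*+\beta d^*d$. Integration by parts gives
\begin{equation}
\label{eq:A}
A=\begin{bmatrix}L&0\\0&h^2\Delta^2\end{bmatrix}
+\begin{bmatrix}P_0+h^2P_2&P_1+h^2P_3\\P_1+h^2P_3&P_0+h^2P_2\end{bmatrix}.
\end{equation}
The coefficients are analytic wherever $S$ is. The operator $A$ has compact resolvent, and its eigenfunctions are smooth in the interior of $S$. The eigenvalues of $\sqrt A$ are called frequencies, and $\Pi_\Omega$ is the projection onto frequencies at most $\Omega$.

\begin{definition}
The cost $\CC(h,T)\in(0,\infty]$ is the least constant such that every $(y_0,y_1)\in V\times H$ is steered to rest at time $T$ in \eqref{eq:control} by some $f$ with
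$$
\int_0^T\|f\|_\omega^2\,dt\le\CC(h,T)^2\big(q(y_0)+\|y_0\|^2+\|y_1\|^2\big).
$$
\end{definition}

The cost is nonincreasing in $T$. By duality \cite{Lions}, it is the best constant in the inequality
\begin{equation}
\label{eq:obs}
\CN(u)^2:=\|u(0)\|^2+\|(1+A)^{-1/2}u'(0)\|^2\le\CC(h,T)^2\int_0^T\|u\|_\omega^2\,dt
\end{equation}
for solutions of $u''+Au=0$. It suffices to prove \eqref{eq:obs} for \emph{finite solutions}, which are those with finitely many frequencies. The spectral theorem gives
\begin{equation}
\label{eq:shift}
\|u(t)\|\le\CN(u(t+\cdot))\le C(1+|t|)\CN(u).
\end{equation}

\begin{definition}
A relatively open set $\omega\subset S$ satisfies the geometric control condition (GCC) if $\partial S\subset\omega$ and, for some $\ell>0$, no geodesic of length $\ell$ stays in the compact set $Z=S\setminus\omega$.
\end{definition}

\section{Main results}
\label{sec:3}

The lower bound holds for every shell and every control region that is not dense.

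\begin{theorem}[Lower bound]
\label{th:lower}
Assume $\bar\omega\ne S$. There exist $c,h_0>0$ such that
$$
\CC(h,T)\ge\exp\Big(\frac c{hT}\Big)\qquad\text{for all }h\in(0,h_0),\quad 0<T\le ch^{-1/2}.
$$
\end{theorem}

It is matched under the geometric control condition.

\begin{theorem}[Controllability and upper bounds]
\label{th:upper}
Assume that $\omega$ satisfies GCC. There exist $C,T_0,h_0>0$ such that for all $h\in(0,h_0)$ and $T\ge T_0$ the shell is exactly controllable, and
\begin{equation}
\label{eq:smooth}
\CC(h,T)\le\exp\Big(\frac Ch\Big).
\end{equation}
If the interior of $S$ is real analytic, then moreover
\begin{equation}
\label{eq:analytic}
\CC(h,T)\le\exp\Big(\frac C{hT}+\frac C{\sqrt h}\Big).
\end{equation}
\end{theorem}

\begin{corollary}[Boundary control]
\label{cor:boundary}
Assume that the geodesics contained in $S$ have bounded length. There exist $C,T_0,h_0>0$ such that, for $h<h_0$, every $(y_0,y_1)\in V\times H$ is the initial state of a finite energy solution of the unforced Koiter equations in the interior of $S$ that is at rest at time $T_0$. The controls $(v,w,\nabla w)|_{\partial S}$ have norm at most $e^{C/h}([y_0]+\|y_1\|)$ in $C([0,T_0];H^{1/2}(\partial S))$.
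\end{corollary}

\begin{remark}
The controls act on all three components, and in Corollary~\ref{cor:boundary} on the whole edge. We do not determine the best $T_0$. We also do not know whether \eqref{eq:analytic} holds for all $C^\infty$ shells.
\end{remark}

\section{Proof of main results}
\label{sec:4}

\textbf{The lower bound.} We look for a vibration that is exponentially small in $\omega$. The difficulty is that a slow bending wave radiates fast membrane waves. The next lemma will allow us to suppress this radiation by counting dimensions. It combines the conjugation method of Combes and Thomas \cite{CT} with the invariance of determinants under conjugation. We denote singular values, in decreasing order, by $s_j$.

\begin{lemma}
\label{lem:volume}
Fix a smooth real function $\phi$. There exist $c_0,C>0$ with the following property. Let $\tau,M\ge1$ satisfy $h^2\tau^4\le c_0M$, and put $R=M(A+M)^{-1}$ and $R_\tau=e^{\tau\phi}Re^{-\tau\phi}$. Then
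$$
\prod_{j=1}^n\big(1+s_j(R_\tau)\big)\le C^{\,n+\tau^2}\qquad\text{for all }n\ge1.
$$
\end{lemma}

\begin{proof}
Let $\kappa$ be a large fixed multiple of $\tau$. Subdivide a fixed triangulation of $S$ regularly into cells $S_i$ of diameter at most $1/\kappa$, and pick $x_i\in S_i$. Regarding $v$ as $\mathbb C^3$-valued, set
$$
Ju=\Big(|S_i|^{-1/2}\int_{S_i}v\Big)_i\in\mathbb C^m,\qquad m\le C\kappa^2.
$$
Poincar\'e's inequality gives $|Ju|^2\le\|v\|^2\le|Ju|^2+C\kappa^{-2}\|v\|_1^2$. Hence the form $\tilde q$ of $\tilde A=A+M+\kappa^2J^*J$ satisfies
$$
\tilde q(u)\ge c\big([u]^2+\kappa^2\|v\|^2+M\|u\|^2\big).
$$
Since $\|w\|_1^2\le C\|w\|\|w\|_2$, it follows that $\varepsilon_\tau(u)\le C(\tau/\kappa+c_0^{1/4})\tilde q(u)^{1/2}$.

Let $\Theta=\diag(e^{\tau\phi(x_i)})$ and $J_\pm=\Theta^{\pm1}Je^{\mp\tau\phi}$. Then $\kappa|J_\pm u-Ju|\le C\tau\|v\|$. By \eqref{eq:conj}, if $\tau/\kappa$ and $c_0$ are small,
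$$
\re\tilde q(e^{-\tau\phi}u,e^{\tau\phi}u)\ge\tfrac12\tilde q(u).
$$
Give $V$ the norm $\tilde q^{1/2}$. Then $G=e^{\tau\phi}\tilde A^{-1}e^{-\tau\phi}\colon V'\to V$ has norm at most $2$. The same is true of $\kappa J_\pm\colon V\to\mathbb C^m$ and of $\sqrt M\,\mathrm{id}\colon V\to H$.

The matrix $\Gamma=I-\kappa^2J\tilde A^{-1}J^*$ has inverse $I+\kappa^2J(A+M)^{-1}J^*$, and
$$
(A+M)^{-1}=\tilde A^{-1}+\kappa^2\tilde A^{-1}J^*\Gamma^{-1}J\tilde A^{-1}.
$$
After conjugation this reads
$$
R_\tau=MG+M\kappa^2GJ_-^*\Gamma_\tau^{-1}J_+G,\qquad
\Gamma_\tau=\Theta\Gamma\Theta^{-1}=I-\kappa^2J_+GJ_-^* .
$$
We have $\|\Gamma_\tau\|\le9$, so $9s_j(\Gamma_\tau^{-1})\ge1$ for $j\le m$. Thus $1+s_j(R_\tau)\le Cs_j(\Gamma_\tau^{-1})$ for $j\le m$, while $s_j(R_\tau)\le C$ for $j>m$. Consequently
$$
\prod_{j=1}^n\big(1+s_j(R_\tau)\big)\le C^n9^m|\det\Gamma_\tau^{-1}|=C^n9^m\det\Gamma^{-1}.
$$
By \eqref{eq:norm}, the map $J(A+M)^{-1/2}$ factors boundedly through the embedding $H^1(S)\subset L^2(S)$, whose singular values are $O(j^{-1/2})$. Therefore
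$$
\det\Gamma^{-1}\le\prod_{j=1}^m\Big(1+\frac{C\kappa^2}j\Big)\le\frac{(m+C\kappa^2)^m}{m!}\le e^{m+C\kappa^2},
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Choose $\phi$ equal to $1$ on $\omega$ and to $0$ on a small interior disc. Let $\tau,M$ be as in Lemma~\ref{lem:volume}. Let $\mathcal F$ be spanned by $n=\lceil\tau^2\rceil$ normal displacements given by disjoint bumps of width $c/\tau$ in this disc. If $M$ is large and $c_0$ is small, then
$$
q(f)\le C(1+h^2\tau^4)\|f\|^2\le M\|f\|^2\qquad\text{for }f\in\mathcal F.
$$
Let $N\ge1$ be an integer. The map $f\mapsto(f,R_\tau f,\dots,R_\tau^Nf)$ is a composition of $N$ maps of the form $(f_0,\dots,f_k)\mapsto(f_0,\dots,f_k,R_\tau f_k)$. Each of these expands $n$-dimensional volumes by at most $\prod_{j\le n}(1+s_j(R_\tau)^2)^{1/2}\le C^{2n}$. Hence some unit vector $f\in\mathcal F$ satisfies $\|R_\tau^jf\|\le C^{2N}$ for all $j\le N$. Since $R_\tau^jf=e^{\tau\phi}R^jf$, we get
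$$
\|R^jf\|_\omega\le C^{2N}e^{-\tau},\qquad 0\le j\le N.
$$

Put $u_0=R^Nf$. By Jensen's inequality, $\|u_0\|\ge\av{R^Nf,f}\ge(1+q(f)/M)^{-N}\ge2^{-N}$. The identity $A^ju_0=M^j(1-R)^jR^{N-j}f$ gives
$$
\|A^ju_0\|_\omega\le(2M)^jC^{2N}e^{-\tau}\quad(j\le N),\qquad\|A^Nu_0\|\le M^N.
$$
Let $u(t)=\cos(t\sqrt A)u_0$. Taylor's formula for the cosine yields, for $0\le t\le T$,
$$
\|u(t)\|_\omega\le C^{2N}e^{T\sqrt{2M}-\tau}+\frac{(T^2M)^N}{(2N)!}.
$$
Take $\sqrt M=N/(4T)$ and $\tau=C_1N$ with $C_1$ large. Then both terms are at most $8^{-N}$.

The condition $h^2\tau^4\le c_0M$ now has the form $N\le c_1/(hT)$, and we choose $N=\lfloor c_1/(hT)\rfloor$. If $T\le ch^{-1/2}$ with $c$ small, then $N\ge c_1/(2hT)$ and $\sqrt M\ge c_1/(8c^2)$, so $M$ is as large as required. In particular $2\sqrt T\le\sqrt N\le2^N$. Finally, \eqref{eq:obs} gives $\CC(h,T)\ge4^N/(2\sqrt T)\ge2^N$.
\end{proof}

\noindent\textbf{High frequencies.} We use a multiplier built from an escape function, as in \cite{MRS}, and adapt it to the two membrane wave speeds. For the pseudodifferential and semiclassical calculus we refer to \cite{Zworski}.

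\begin{lemma}
\label{lem:comm}
Assume GCC. There exist a real $\psi\in C^\infty(S)$ supported in $\omega$ and a skew-symmetric first order pseudodifferential operator $X$, with kernel compactly supported in the interior of $S$, both independent of $h$, such that
\begin{equation}
\label{eq:comm}
[u]^2\le\re\av{Au,Xu}+C[\psi u]^2+C\|u\|_{\omega'}^2
\end{equation}
holds with $\omega'=S$, for small $h$ and all finite sums $u$ of eigenfunctions.
\end{lemma}

\begin{proof}
Extend $S$ to a closed Riemannian surface, with unit speed geodesic flow $g_t$. By GCC and compactness there is a smooth $\theta\ge0$, vanishing near $Z$, with $\int_0^\ell\theta\circ g_t\,dt\ge\ell$. Define $a=\int_0^\ell(1-t/\ell)\,\theta\circ g_t\,dt$ on unit covectors, and extend $a$ homogeneously of degree one. Its derivative along the unit speed flow is at least $1-\theta$. Thus $\{|\xi|^2,a\}\ge2|\xi|^2$ over a neighborhood $O$ of $Z$ whose closure is interior to $S$.

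Let $X_0$ and $X_1$ be skew-symmetric operators on functions and on one-forms with the scalar principal symbol $ia$. Let $\pi_1$ be the orthogonal projection onto exact forms, and $\pi_2=1-\pi_1$. These projections are pseudodifferential of order zero, they commute with $\Delta$, and $L=-\Delta(\pi_1+\beta\pi_2)$. The operator $\tilde X_1=\pi_1X_1\pi_1+\pi_2X_1\pi_2$ still has principal symbol $ia$, and
$$
[L,\tilde X_1]=\pi_1[-\Delta,X_1]\pi_1+\beta\pi_2[-\Delta,X_1]\pi_2 .
$$
Over $O$, the principal symbols of $[L,\tilde X_1]$ and $[\Delta^2,X_0]$ are therefore at least $2\beta|\xi|^2$ and $4|\xi|^4$.

Put $X=\chi\diag(\tilde X_1,X_0)\chi$, where $\chi$ is an interior cutoff equal to $1$ on $O$. As $X$ has a scalar principal symbol, commutation with $X$ does not raise the order of any term in \eqref{eq:A}. So the Hermitian form $\av{[A,X]u,u}=2\re\av{Au,Xu}$ is bounded by $C[u]^2$. The second matrix in \eqref{eq:A} contributes to it at most $C([u]\|u\|+h[u]^2)$. By G\aa rding's inequality the form is at least $c[u]^2-C\|u\|^2$ for $u$ supported in $O$.

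Choose $\psi$ with $\supp(1-\psi)\subset O$ and write $u=(1-\psi)u+\psi u$. This gives \eqref{eq:comm} after $X$ is multiplied by a constant.
\end{proof}

\begin{lemma}
\label{lem:time}
Suppose \eqref{eq:comm} holds with $\omega'=S$ or $\omega'=\omega$. Then, for small $h$, every finite solution with energy $E=\|u'\|^2+q(u)$ satisfies on every bounded interval $I$
\begin{equation}
\label{eq:time}
|I|E\le C\int_I\big(\|u'\|_\omega^2+\|u\|_{\omega'}^2\big)dt+C\sqrt E\,\sup_I\|u\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule, $|q(\psi u)-q(u,\psi^2u)|\le C[u](\|u\|_\omega+h\|w\|_1)$. Also $h\|w\|_1\le Ch^{1/2}[u]$. Hence \eqref{eq:norm} and \eqref{eq:comm} give
$$
\tfrac12[u]^2\le\re\av{Au,Xu}+C_1\re\av{Au,\psi^2u}+C\|u\|_{\omega'}^2 .
$$
Along a solution we have
$$
\re\av{Au,Xu}=-\frac d{dt}\re\av{u',Xu},\qquad
\re\av{Au,\psi^2u}=\|\psi u'\|^2-\frac d{dt}\re\av{u',\psi^2u},
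$$
and $E=2q(u)+\frac d{dt}\re\av{u',u}$. Integration over $I$ proves \eqref{eq:time}.
\end{proof}

Set $\CO(u)^2=\int_{-T}^T\|u\|_\omega^2\,dt$. If all frequencies of $u$ exceed $\Omega\ge1$, then $\|u\|^2\le E/\Omega^2$ and, by interpolation, $\|u\|_1^2\le CE(1+(h\Omega)^{-1})$. Moreover $\CN(u')^2\le E$, and every such finite solution is the derivative of another one. So under GCC, \eqref{eq:time} provides a constant $C_*$ such that finite solutions satisfy
\begin{equation}
\label{eq:high}
\CN(u)\le C\CO(u)\qquad\text{if }\ \Pi_\Omega u=0\ \text{ and }\ \min(T,\Omega,h\Omega T^2)\ge C_*.
\end{equation}

\medskip
\noindent\textbf{A Carleman estimate for smooth shells.} We first reduce the equations to a system whose leading operator is the Laplacian. Let $(v,w)$ be a finite solution and let $\partial$ denote $h$ times the time derivative. Write $\CP_j$ for any operator of the local form $\sum_{|\alpha|\le j}a_\alpha(h\partial_x)^\alpha$, with $a_\alpha$ smooth in $x$ and polynomial in $h^{1/2}$. By \eqref{eq:A},
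$$
\partial^2v+h^2Lv=h^2\CP_2v+h\CP_3w,\qquad
\partial^2w+h^4\Delta^2w=h\CP_3v+h^2\CP_2w .
$$
Introduce $p=h^{1/2}d^*v$ and $g=h^{-1/2}(h^2\Delta+i\partial)w$. Since $L=-\beta\Delta+(1-\beta)dd^*$ and $d^*L=-\Delta d^*$, we obtain
\begin{align*}
(h^2\Delta-\beta^{-1}\partial^2)v&=h^{1/2}(\CP_2v+\CP_1p+\CP_3w),&
(h^2\Delta+i\partial)w&=h^{1/2}g,\\
(h^2\Delta-\partial^2)p&=h^{1/2}(\CP_3v+\CP_4w),&
(h^2\Delta-i\partial)g&=h^{1/2}(\CP_3v+\CP_2w).
\end{align*}
With $W=(v,p,w,g)$ we write this as
\begin{equation}
\label{eq:system}
\big(h^2\Delta+D(\partial)-h^{1/2}B\big)W=0,\qquad D(z)=\diag(-z^2/\beta,-z^2,iz,-iz).
\end{equation}
Let $H^s_h$ be the Sobolev space built with the derivatives $h\partial_x$. Let $\|\cdot\|_{(s)}$ be the norm of $H_h^{s+1}\times H_h^s\times H_h^{s+2}\times H_h^s$. The orders displayed above show that $\|BW\|_{(0)}\le C\|W\|_{(2)}$.

Fix an open set $O\supset Z$ whose closure is interior to $S$ and different from $S$. Since $S$ is connected, there is a smooth $\phi_0$ without critical points in $\bar O$. For a large constant $k$, the weight $\phi=e^{k\phi_0}$ satisfies H\"ormander's subellipticity condition near $\bar O$. This condition persists when a small constant is added to the symbol. Hence, with $\Delta_\phi=e^{\phi/h}\Delta e^{-\phi/h}$, the classical Carleman estimate \cite[Section~3]{LRL} gives
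\begin{equation}
\label{eq:scalar}
h^{1/2}\|f\|\le C\|(h^2\Delta_\phi+\lambda)f\|
\end{equation}
for small $h$, small $\lambda\in\mathbb C$, and smooth functions $f$ supported in a fixed neighborhood of $\bar O$.

The coupling $h^{1/2}B$ in \eqref{eq:system} has the same size as the gain in \eqref{eq:scalar}, so it cannot be absorbed directly. We freeze it in phase space and put it in triangular form.

\begin{lemma}
\label{lem:carleman}
Let $\mathcal L_z=e^{\phi/h}(h^2\Delta+D(z)-h^{1/2}B)e^{-\phi/h}$. There exist $C,\epsilon>0$ such that
$$
h^{1/2}\|F\|_{(2)}\le C\|\mathcal L_zF\|_{(0)}\qquad\text{for }h\le\epsilon,\quad z\in\mathbb C,\ |z|\le\epsilon,\quad F\in C_c^\infty(O).
$$
\end{lemma}

\begin{proof}
Let $B_0$ be a constant $5\times5$ matrix. We claim that, for $h$ and $z$ small, $\mathbb C^5$-valued functions supported near $\bar O$ satisfy
\begin{equation}
\label{eq:frozen}
h^{1/2}\|f\|\le C(B_0)\big\|\big(h^2\Delta_\phi+D(z)-h^{1/2}B_0\big)f\big\| .
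\end{equation}
Choose an orthonormal basis in which $D(z)-h^{1/2}B_0$ is upper triangular. In this basis the entries $d_{ij}$ of $D(z)$ are $O(h^{1/2})$ below the diagonal. Since $D(z)$ is normal, its $i$-th row and $i$-th column have equal length, so $\sum_{i,j}(j-i)|d_{ij}|^2=0$; this observation is from \cite{Sun}. Hence the entries above the diagonal are $O(h^{1/2})$ as well. Applying \eqref{eq:scalar} to the components in turn, starting from the last, gives \eqref{eq:frozen}.

Suppose the lemma is false. Then along a sequence $h\to0$, $z\to0$ there are fields $F$ with $\|F\|_{(2)}=1$ and $\|\mathcal L_zF\|_{(0)}=o(h^{1/2})$. Ellipticity of $\Delta$, interpolation and the bound on $B$ give
$$
\|F\|_{(2)}\le C\big(\|\mathcal L_zF\|_{(0)}+\|F\|\big),
$$
so $\|F\|\ge c$. The sequence is bounded in $H_h^2$ and supported in $\bar O$. A subsequence therefore has a semiclassical defect measure whose trace $\mathfrak m$ is not zero.

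Fix a point of $\supp\mathfrak m$, and a chart and an orthonormal frame near its base point. Let $B_1(x,\xi)$ be the semiclassical principal symbol of $e^{\phi/h}Be^{-\phi/h}$, and let $B_0$ be its value at this point. Take a scalar $a\in C_c^\infty$ that is nonzero at the point, with $|B_1-B_0|\le1/(2C(B_0))$ on its support. Put $f=\mathrm{Op}_h(a)F$, using a quantization supported in the chart. Then $\|f\|\to\|a\|_{L^2(\mathfrak m)}>0$.

The commutator $[h^2\Delta_\phi,\mathrm{Op}_h(a)]$ is $O(h)$ on $L^2$. The error made by letting $\Delta$ act componentwise in the frame is also $O(h)$. Therefore
$$
\limsup h^{-1/2}\big\|\big(h^2\Delta_\phi+D(z)-h^{1/2}B_0\big)f\big\|\le\frac{\|a\|_{L^2(\mathfrak m)}}{2C(B_0)},
$$
which contradicts \eqref{eq:frozen}.
\end{proof}

\noindent\textbf{A spectral inequality for analytic shells.} As in the proof of the corresponding inequality for the Laplacian \cite{JL}, we remove the large parameters by adding variables.

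\begin{lemma}
\label{lem:spectral}
Assume GCC and let the interior of $S$ be analytic. For small $h$ and $1\le\Omega\le1/h$,
$$
\|u\|\le e^{C\sqrt{\Omega/h}}\|u\|_\omega\qquad\text{whenever }u=\Pi_\Omega u.
$$
\end{lemma}

\begin{proof}
Put $k=\sqrt{\Omega/h}$ and $Y=(v,w)=e^{k\sigma}e^{ksA/\Omega^2}u$ for $s,\sigma\in\mathbb C$. Let $\partial_s,\partial_\sigma$ be the derivatives in the real directions, and $\Delta'$ the Laplacian in $(s,\sigma)\in\mathbb R^4$. Then
$$
\Delta'Y=0,\qquad h^{-1}Y=\Omega^{-1}\partial_\sigma^2Y,\qquad
AY=h\Omega\,\partial_\sigma\partial_sY=h^2\partial_\sigma^3\partial_sY .
$$
Set $\tilde w=hw$. For any constant $R_0$, \eqref{eq:A} gives
\begin{align*}
(L+P_0+h^2P_2-h\Omega\,\partial_\sigma\partial_s-R_0\Delta')v+(\Omega^{-1}P_1\partial_\sigma^2+hP_3)\tilde w&=0,\\
(\Omega^{-1}P_1\partial_\sigma^2+hP_3)v+(\Delta^2+P_2+\Omega^{-2}P_0\partial_\sigma^4-\partial_\sigma^3\partial_s+R_0\Delta'^2)\tilde w&=0 .
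\end{align*}
The parameters $h$, $h\Omega$ and $\Omega^{-1}$ lie in $(0,1]$. Let $\xi$ be dual to $x$ and $\eta$ to $(s,\sigma)$. For $R_0$ large and $h$ small, the diagonal principal symbols are at least $\frac12(\beta|\xi|^2+R_0|\eta|^2)$ and $|\xi|^4+\frac12R_0|\eta|^4$. The off-diagonal ones are $O(|\xi||\eta|^2+h|\xi|^3)$. So for a fixed large $R_0$ and small $h$, the system is uniformly elliptic in the sense of Douglis and Nirenberg.

Solutions of such a system with analytic coefficients satisfy interior Cauchy estimates, with constants depending only on the ellipticity constant and the analytic bounds of the coefficients \cite[Section~6.6]{Morrey}. We have $\|Y\|\le e^{2k}\|u\|$ for $|s|,|\sigma|\le1$, and $h^{-1}\le k^2$. Hence, in analytic charts covering any fixed compact interior set,
$$
|\partial_x^\alpha u|\le C^{|\alpha|+1}\alpha!\,e^{Ck}\|u\| .
$$
A function with $|\partial^\alpha f|\le M_0C^{|\alpha|}\alpha!$ on a connected open set satisfies, on each compact subset, $|f|\le C'M_0^{1-\theta}\|f\|_{L^2(\omega_0)}^\theta$. Here $\omega_0$ is any fixed ball in the set, and $C'$ and $\theta\in(0,1)$ are independent of $f$ and $M_0$ \cite{Vessella}. We apply this on a connected interior neighborhood of $Z$, with $\omega_0\subset\omega$. It gives $\|u\|\le\|u\|_\omega+e^{Ck}\|u\|^{1-\theta}\|u\|_\omega^\theta$, and the lemma follows.
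\end{proof}

\noindent\textbf{The upper bounds.} We use a Gaussian transform in time, as in \cite{Robbiano}, and combine low and high frequencies in the manner of \cite{LL}.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $K\ge\max(4,C_*)$ be a constant to be chosen, and let $T\ge K$. Put
$$
\tau=\frac1h\ \ \text{in the smooth case},\qquad
\tau=\frac K{hT}\ \ \text{in the analytic case}.
$$
In the smooth case $T$ is fixed, depending on $K$, and $h$ is small. In the analytic case $T\le h^{-1/2}$. In both cases $T\le\tau$ and $\Lambda:=K\tau/T^2\le\tau$. \emph{The constants $C$ below are independent of $K$ and $T$.}

For a finite solution $u$, define
$$
U(\zeta)=\sqrt{\frac\Lambda\pi}\int_{\mathbb R}e^{-\Lambda(\zeta-t)^2}u(t)\,dt=e^{-A/(4\Lambda)}u(\zeta),\qquad
\CE=\CO(u)+e^{-K\tau/48}\CN(u).
$$
The function $U$ is entire and solves $U''+AU=0$. We use \eqref{eq:shift}, and for the second bound split the integral at $|t|=T$, to get
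\begin{align}
\|U(\zeta)\|&\le C(T+|\zeta|)e^{\Lambda|\zeta|^2}\CN(u),&&\zeta\in\mathbb C,\label{eq:U1}\\
\|U(\zeta)\|_\omega&\le e^{C\tau+\Lambda|\zeta|^2}\CE,&&|\zeta|\le T/2.\label{eq:U2}
\end{align}
We claim that
\begin{equation}
\label{eq:goal}
\|U(0)\|+\|U'(0)\|\le e^{C\tau}\CE .
\end{equation}

Assume this for the moment and put $\Omega=\tau/T$. Since $\Omega^2/\Lambda\le\tau$, we get $\CN(\Pi_\Omega u)\le e^{C\tau}\CE$. The number $h\Omega T^2$ equals $T$ in the smooth case and $K$ in the analytic case, and $\Omega\ge C_*$ in both. Thus \eqref{eq:high} and \eqref{eq:shift} give
$$
\CN(u-\Pi_\Omega u)\le C\CO(u)+CT^{3/2}\CN(\Pi_\Omega u).
$$
Hence $\CN(u)\le e^{C\tau}\CE$. For $K$ large the second term of $\CE$ is absorbed. After a shift in time we obtain $\CC(h,2T)\le e^{C\tau}$. As the cost is nonincreasing in time, this proves \eqref{eq:smooth} and \eqref{eq:analytic}.

\smallskip
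\emph{Proof of \eqref{eq:goal} in the analytic case.} The number $\Omega'=\Lambda T=K^2/(hT^2)$ lies in $[1,1/h]$, and $\sqrt{\Omega'/h}=\tau$. Let $f$ be $U(0)$ or $U'(0)$. By \eqref{eq:U2} and Cauchy's estimate, $\|f\|_\omega\le e^{C\tau}\CE$. By the spectral theorem,
$$
\|f-\Pi_{\Omega'}f\|\le\sup_{\mu\ge\Omega'}(1+\mu)e^{-\mu^2/(4\Lambda)}\CN(u)\le C\sqrt\tau\,e^{-K\tau/8}\CN(u).
$$
Lemma~\ref{lem:spectral}, applied to $\Pi_{\Omega'}f$, now gives \eqref{eq:goal}.

\smallskip
\emph{Proof of \eqref{eq:goal} in the smooth case.} Use the unknowns $(v,hw)$ and divide the second row of \eqref{eq:A} by $h$. The resulting system is uniformly elliptic, and its coefficients are bounded after rescaling to discs of radius $\sqrt h$. Its interior estimates therefore have constants polynomial in $1/h$. Since $A^jU=(-1)^jU^{(2j)}$, Cauchy's estimates give, for fixed $k$ and interior open sets $O_1\Subset O_2$,
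\begin{equation}
\label{eq:interior}
\|U(\zeta)\|_{H^k(O_1)}+\|U'(\zeta)\|_{H^k(O_1)}\le Ch^{-C}\max_{|\eta|\le1}\|U(\zeta+\eta)\|_{L^2(O_2)} .
\end{equation}

Let $W(\zeta)$ be the solution of \eqref{eq:system} built from $U$, with $\partial=h\partial_\zeta$. Let $O$ and $\phi$ be as in Lemma~\ref{lem:carleman}, take $\chi\in C_c^\infty(O)$ equal to $1$ near $Z$, and set
$$
F(\zeta)=e^{\phi/h}\chi W(\zeta),\qquad \mu(\zeta)=e^{-2\Lambda|\zeta|^2}\|F(\zeta)\|_{(2)} .
$$
From \eqref{eq:U1}, \eqref{eq:interior} and $(|\zeta|+1)^2\le\frac32|\zeta|^2+3$ we get $\mu(\zeta)\le e^{C\tau-\Lambda|\zeta|^2/3}\CN(u)$. So $\mu$ attains its maximum at some point $\zeta_0$. We show that
\begin{equation}
\label{eq:max}
\mu(\zeta_0)\le e^{C\tau}\CE .
\end{equation}
If $|\zeta_0|\ge T/4$, this follows from the bound just obtained.

Suppose $|\zeta_0|<T/4$, and put $z=4h\Lambda\bar\zeta_0$, so that $|z|\le K/T$. As in the Wiman--Valiron method \cite{Hayman}, $F$ behaves like an exponential near the maximum point. Indeed, maximality means that
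$$
\|e^{-z\eta/h}F(\zeta_0+\eta)\|_{(2)}\le e^{2\Lambda|\eta|^2}\|F(\zeta_0)\|_{(2)}\qquad\text{for all }\eta\in\mathbb C.
$$
Cauchy's estimates on the circle $|\eta|=\Lambda^{-1/2}$ give
$$
\|(\partial-z)^jF(\zeta_0)\|_{(2)}\le C(h\sqrt\Lambda)^j\|F(\zeta_0)\|_{(2)},\qquad j=1,2,
$$
where $h\sqrt\Lambda=h^{1/2}\sqrt K/T$. By \eqref{eq:system},
$$
\mathcal L_zF=\big(D(z)-D(\partial)\big)F+e^{\phi/h}[h^2\Delta-h^{1/2}B,\chi]W .
$$
Fix $T$ so large that $K/T$ is small. Then Lemma~\ref{lem:carleman} applies at $\zeta_0$, and it absorbs the first term on the right. The second term is supported in $\supp d\chi\subset\omega$. By \eqref{eq:interior} and \eqref{eq:U2}, its norm is at most $e^{C\tau+\frac32\Lambda|\zeta_0|^2}\CE$. This proves \eqref{eq:max}.

Since $\phi>0$, \eqref{eq:max} gives $\|\chi U(\zeta)\|\le e^{C\tau}\CE$ for $|\zeta|\le1$. By \eqref{eq:U2} the same bound holds for $(1-\chi)U(\zeta)$. Cauchy's estimate now yields \eqref{eq:goal}.
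\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
Extend $S$ across its edge to a slightly larger surface $S'$. The set $\omega=S'\setminus S$ satisfies GCC in $S'$. Extend the data by zero, control them by Theorem~\ref{th:upper}, and restrict the trajectory to $S$. The bound follows from the energy estimate, \eqref{eq:norm} and the trace theorem.
\end{proof}

\section{Remarks on long control times}
\label{sec:5}

For $T\gg h^{-1/2}$, Theorem~\ref{th:lower} gives no information, and the bound \eqref{eq:analytic} stays at $e^{C/\sqrt h}$. We show that neither feature can be improved in general.

The first example has a point where both principal curvatures vanish. Harutyunyan \cite{Har} showed that such points weaken an elliptic shell and localize its buckling modes, using an estimate of $\|\sqrt{K_G}\,w\|$ by the membrane strain and the tangential displacement. We combine that estimate with exponential weights to trap a vibration.

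\begin{theorem}
\label{th:flat}
Assume that $S\setminus\bar\omega$ contains a cap of revolution $\{x_3=f(r),\ r\le r_0\}$, where $f$ is not constant and $f'(0)=f''(0)=0$. Then there exist $c,h_0>0$ such that
$$
\CC(h,T)\ge e^{c/\sqrt h}\qquad\text{for all }h\in(0,h_0),\quad 0<T\le e^{c/\sqrt h}.
$$
\end{theorem}

If the shell is also analytic and GCC holds, we conclude that
$$
\log\CC(h,T)\sim\frac1{hT}+\frac1{\sqrt h}\qquad\text{for }T_0\le T\le e^{c/\sqrt h}.
$$
An example is the convex surface $(x_1^2+x_2^2)^2+x_3^2=1$, controlled everywhere except on a small closed cap around a pole.

\begin{proof}
The curvature $K_G$ has the sign of $(f'^2)'$, so it is positive on an annulus $0<r_1\le r\le r_2<r_0$. For real $u\in V$,
$$
\int_S\det\nabla v=\frac12\int_SK_G|v|^2,\qquad
\det\nabla v\ge\det(\gamma+wb)\ge K_Gw^2-C|\gamma||w|-|\gamma|^2,
$$
where $\gamma=\gamma(u)$. Together with \eqref{eq:norm}, this gives $[u]^2\le C(q(u)+\|v\|^2)$ for real or complex $u$ supported in the annulus; compare \cite[(4.14)]{Har}.

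Let $V_m$ consist of the fields in $V$ that are supported in $\Sigma=\{r\le r_2\}$ and whose components in the rotating frame depend on the polar angle through $e^{im\vartheta}$. If $u\in V_m$ is supported in the annulus, then $m\|v\|\le C\|v\|_1$ and $m\|w\|_1+m^2\|w\|\le C\|w\|_2$. Hence, for large $m$ and $\delta\in(0,1)$,
\begin{equation}
\label{eq:barrier}
[u]^2\le C_1q(u),\qquad\varepsilon_{\delta m}(u)\le C\delta[u].
\end{equation}

Let $\varphi$ minimize $q$ over unit vectors of $V_m$, and put $\lambda=q(\varphi)$. By rotational symmetry, $\varphi$ is an eigenfunction of the clamped cap $\Sigma$. Fix a small $a>0$ and take $m=\lfloor a^2h^{-1/2}\rfloor$. We test with a normal displacement supported in $a\le r\le2a$, where $|b|\le Ca$. This gives
$$
\lambda\le C(a^2+h^2m^4a^{-4})\le Ca^2\le\frac1{4C_1}.
$$

Choose smooth radial functions $\chi$ and $\phi$ on $\Sigma$ such that $\chi=0$ for $r\le r_1$, $\phi=0$ near $\supp d\chi$, and $\chi=\phi=1$ on a collar $\Sigma'$ of $\partial\Sigma$. Put $u=\chi e^{\delta m\phi}\varphi$. The integrands of
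$$
q(\varphi,\chi^2e^{2\delta m\phi}\varphi)=\lambda\|u\|^2\qquad\text{and}\qquad q(e^{-\delta m\phi}u,e^{\delta m\phi}u)
$$
differ only on $\supp d\chi$. So the two quantities differ by at most $C[\varphi]^2\le C$. For a fixed small $\delta$, \eqref{eq:conj} and \eqref{eq:barrier} give $\frac12q(u)\le\lambda\|u\|^2+C$, and hence $[u]\le C$. The norm $[\,\cdot\,]$ of $\varphi$, computed over $\Sigma'$, is therefore at most $Ce^{-\delta m}$.

Let $\theta$ be a cutoff supported in the interior of $\Sigma$ and equal to $1$ on $\Sigma\setminus\Sigma'$. For every $y\in V$,
$$
|q(\theta\varphi,y)-\lambda\av{\theta\varphi,y}|=|q(\theta\varphi,y)-q(\varphi,\theta y)|\le Ce^{-\delta m}[y].
$$
By Duhamel's formula and \eqref{eq:shift}, the solution $\cos(t\sqrt A)\theta\varphi$ differs in $H$ from $\cos(t\sqrt\lambda)\theta\varphi$ by at most $C(1+t)^2e^{-\delta m}$. The latter field vanishes on $\omega$, and $\|\theta\varphi\|\ge1/2$. Thus \eqref{eq:obs} gives $\CC(h,T)\ge c(1+T)^{-5/2}e^{\delta m}$, which proves the theorem.
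\end{proof}

In the second example the cost falls from $e^{c/\sqrt h}$ to a bounded quantity when $T$ increases from $ch^{-1/2}$ to $Ch^{-1/2}$.

\begin{theorem}
\label{th:spiral}
Let $S$ be a smooth compact domain in the spiral surface
$$
\{(r\cos\vartheta,\,r\sin\vartheta,\,r^2e^{-\vartheta})\ :\ r>0,\ \vartheta\in\mathbb R\},
$$
and let $\omega$ be any neighborhood of $\partial S$. There exist $C,h_0>0$ such that
$$
\CC(h,T)\le\frac C{\sqrt T}\qquad\text{for all }h\in(0,h_0),\quad T\ge Ch^{-1/2}.
$$
\end{theorem}

\begin{proof}
The Cartesian Hessian of $r^2e^{-\vartheta}$ has determinant $5e^{-2\vartheta}$, so $K_G>0$. On an elliptic surface clamped along its whole edge one has $\|v\|_1+\|w\|\le C\|\gamma(u)\|$ \cite[Section~2.7]{Ciarlet}. Thus $[u]^2\le Cq(u)$ on $V$.

The spiral surface is invariant under the similarities $e^s\mathsf R_s$, where $\mathsf R_s$ is the rotation by the angle $s$ about the $x_3$ axis. The maps $u\mapsto e^s\mathsf R_s^{-1}u(e^s\mathsf R_s\,\cdot)$ are unitary in $L^2$. They multiply the membrane energy by $e^{2s}$ and the bending energy by $e^{4s}$. Their generator $X_0$ is a skew-symmetric first order differential operator that preserves tangent fields and normal fields. Differentiating at $s=0$ gives
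$$
\re q(u,X_0u)\ge q(u)\qquad\text{for smooth compactly supported }u.
$$

Take an interior cutoff $\chi$ equal to $1$ near $Z$, and $\psi$ supported in $\omega$ and equal to $1$ near $\supp(1-\chi)$. Then
$$
\av{Au,\chi X_0\chi u}=q(\chi u,X_0\chi u)+\av{[\chi,A]\psi u,X_0\chi\psi u}.
$$
By \eqref{eq:A} and integration by parts, the last term is bounded by $C[\psi u]^2$. Also $[u]^2\le Cq(\chi u)+C[\psi u]^2$. So \eqref{eq:comm} holds with $\omega'=\omega$ and $X$ a multiple of $\chi X_0\chi$. Since $\|u\|_1\le Ch^{-1/2}[u]\le Ch^{-1/2}\sqrt E$, Lemma~\ref{lem:time} gives
\begin{equation}
\label{eq:spiral}
TE\le C\int_0^T\big(\|u'\|_\omega^2+\|u\|_\omega^2\big)dt+Ch^{-1/2}E .
\end{equation}

All frequencies exceed some $c>0$. Hence $u=k*u'$, where $\hat k$ is a fixed smooth function equal to $1/(i\mu)$ for $|\mu|\ge c$. All derivatives of $\hat k$ are in $L^2$, so $\int(1+|t|)|k(t)|\,dt<\infty$. Using $\|u'\|^2\le E$ outside $(0,T)$, we obtain
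$$
\int_0^T\|u\|_\omega^2\,dt\le C\int_0^T\|u'\|_\omega^2\,dt+CE.
$$
For $T\ge Ch^{-1/2}$, \eqref{eq:spiral} therefore yields $\CN(u')^2\le E\le CT^{-1}\int_0^T\|u'\|_\omega^2\,dt$. Every finite solution is of the form $u'$, so the theorem follows from \eqref{eq:obs}.
\end{proof}

\end{document}
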